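# OPTIMAL SAFETY STOCKS AND SECOND-ORDER ASYMPTOTICS FOR SOME BROWNIAN CONTROL PROBLEMS

Claude

*Autonomous unpublished manuscript*

The scheduling of a Markovian multiclass network in heavy traffic is studied. The network may have any number of bottlenecks, each carrying some local traffic. We show that, for generic linear holding costs, the optimal discounted cost on the diffusion scale $r$ equals the value of the Brownian control problem plus $\mathfrak c\,r^{-1}\log r+o(r^{-1}\log r)$. The constant $\mathfrak c$ is obtained by integrating the value of a finite-dimensional convex program along an optimally controlled Brownian motion. The minimizers of this program are the safety stocks that an optimal policy must keep. From them and the gradient of the Brownian value function we construct a policy attaining the expansion. The main difficulty is that the error of the diffusion approximation could a priori be as large as the term to be computed. We remove it by an averaged estimate on third derivatives that uses no regularity of the free boundary.

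**1. Introduction.** We study the scheduling of a critically loaded queueing network with $n$ job classes and $d$ resources. Let $Q$ be the queue length process in the $r$th of a sequence of networks approaching heavy traffic. The optimal cost is

$$J^r\doteq\inf\ \mathbb E\int_0^\infty e^{-\gamma t}\,r^{-1}h\cdot Q(r^2t)\,dt,\tag{1}$$

where $\gamma>0$, $h>0$, $Q(0)=0$, and the infimum is over all policies. Harrison's method [15, 16] replaces (1) by a singular control problem with state constraints. There a nondecreasing control $Y$ keeps the workload $W=w+B+Y$ in $\mathbb S\doteq\mathbb R^d_+$, where $B$ is a Brownian motion, and

$$V(w)\doteq\inf_Y\mathbb E\int_0^\infty e^{-\gamma t}\ell(W(t))\,dt.\tag{2}$$

Here $\ell(w)$ is the cost of the cheapest way to store the workload $w$ in the buffers.

One wants to know how the solution of (2) should be implemented, and how much is lost in doing so. Both questions turn on a conflict that (2) does not see. The cheapest configuration leaves $n-d$ buffers empty, but an empty buffer can starve a resource that the Brownian solution keeps busy. The usual remedy is a safety stock equal to a large multiple of $\log r$, as in [5].

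For the crisscross network, asymptotically optimal policies were found in [7, 18] when (2) is solved by normal reflection. Budhiraja and Ross [12] solved (2) in two further regimes by reflection at a free boundary, and [10] turned their solution into a policy. Budhiraja and Ghosh [8] proved convergence of the optimal costs, without a rate, for a broad family of networks with renewal inputs. Resource sharing networks with local traffic are studied in [9]. These results are of first order, so they cannot decide between different safety stocks. Ata, Guang, Harrison and Si [1] note that such parameters are often chosen by simulation, and that no general method has been proposed for implementing the solution of (2).

Finer results concern one-dimensional workloads or other regimes. They include the critical logarithmic thresholds of Teh and Ward [20] in a routing model, Meyn's logarithmic regret under complete resource pooling [19], and the logarithmic gap of Ata and Gurvich [2] for many-server queues.

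Our main result, Theorem 2.2, is the expansion

$$J^r=V(0)+\mathfrak c\,\frac{\log r}{r}+o\Big(\frac{\log r}{r}\Big),\tag{3}$$

with a formula for $\mathfrak c$ and for the optimal safety stocks. It holds in any workload dimension and does not require an explicit solution of (2). We know of no earlier work that identifies this term for a network with more than one bottleneck.

We compare the generators of the network and of $B$ on a mollification of $V$, in the spirit of [6, 17]. The resulting error is $r^{-1}$ times a third derivative, and near the free boundary or $\partial\mathbb S$ our pointwise bound on it is only of order $1/\log r$. Theorem 4.1 shows that its *time average* is $o(r^{-1}\log r)$ under every nearly optimal policy. What remains is a large deviation problem for the nearly empty buffers, which we solve with exponential test functions. The drift estimates are of Hajek's type [14], and the level function of Section 5 resembles that of the scaled MaxWeight policies of [4].

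The paper is organized as follows. Section 2 describes the network and states the main result. Section 3 proves the $C^{1,1}$ property of $V$, and Section 4 the averaged estimate. The policy is constructed in Section 5, and the matching lower bound is proved in Section 6.

We will use the following notation. We set $\epsilon\doteq1/r$, $b\doteq\log r$ and $\delta\doteq\epsilon b$, and always take $r$ large. Vector inequalities are componentwise, $\mathbf 1$ is a vector of ones, and $\underline w\doteq\min_kw_k$. Constants $c,C>0$ do not depend on $r$. They are *universal* if they depend only on the network, $h$ and $\gamma$. We write $\langle Z\rangle\doteq\mathbb E\int_0^\infty e^{-\gamma t}Z(t)\,dt$, with $t$ on the diffusion time scale.

**2. Setting.** Class $i$ jobs arrive as independent Poisson streams with rates $\lambda_i^r=\lambda_i+\epsilon\hat\lambda_i$, where $\hat\lambda_i=0$ if $\lambda_i=0$. The controller chooses an allocation in

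$$\mathbb U\doteq\{u\in\mathbb R^n_+:Au\le\mathbf 1\},$$

where $A$ is a nonnegative $d\times n$ matrix without zero columns and $d<n$. Class $i$ services are then completed at rate $u_i$, and we require $u_i=0$ when $Q_i=0$. A completed job becomes class $j$ with probability $P_{ij}$ and otherwise leaves. The spectral radius of $P$ is less than one. A policy is any predictable allocation process. The model includes multiclass queueing networks and bandwidth sharing networks with exponential services.

Put $R\doteq I-P^\top$, $M\doteq AR^{-1}$ and $u^*\doteq R^{-1}\lambda$. Let $\pi_u(\xi)$ be the rate of the jump $\xi$ under $u$ when the arrival rates are $\lambda$, and define

$$\alpha_u\doteq\lambda-Ru,\qquad \Gamma_u\doteq\sum_\xi\pi_u(\xi)M\xi(M\xi)^\top,\qquad\Lambda_u(\zeta)\doteq\sum_\xi\pi_u(\xi)(e^{-\zeta\cdot\xi}-1).$$

For $w\in\mathbb S$, let

$$\ell(w)\doteq\min\{h\cdot x:x\ge0,\ Mx=w\}=\max_jp_j\cdot w,$$

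where the $p_j$ are the vertices of $\{p:M^\top p\le h\}$. Let $\mathcal C_j\doteq\{w\in\mathbb S:\ell(w)=p_j\cdot w\}$. The reduced costs on $\mathcal C_j$ are $\bar h^j\doteq h-M^\top p_j$, and the *nonbasic* classes are $I_j\doteq\{i:\bar h^j_i>0\}$.

CONDITION 2.1.

(a) (Heavy traffic.) $u^*>0$ and $Au^*=\mathbf 1$.

(b) (Local traffic.) For each $k\le d$, class $k$ uses only resource $k$ and leaves after service.

(c) (Generic costs.) For each $j$, $|I_j|=n-d$ and no coordinate of $p_j$ is zero.

We assume this condition throughout. Part (c) excludes only finitely many hyperplanes of vectors $h$. It implies that the minimizer $\phi(w)$ defining $\ell(w)$ is unique, continuous, and linear on each $\mathcal C_j$. It also implies that a vector in $\ker M$ is determined by its coordinates in $I_j$, which are arbitrary.

The idleness rate is $\iota\doteq\mathbf 1-Au=M\alpha_u$. Allocations in $\mathbb U_0\doteq\{u\in\mathbb U:\iota=0\}$ are called *efficient*. Their drifts $\alpha_u$ fill a neighborhood of $0$ in $\ker M$.

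In (2), $B$ has drift $\theta\doteq M\hat\lambda$ and covariance $\Gamma\doteq\Gamma_{u^*}$, which is nondegenerate by (b). Controls are RCLL and adapted, and the infimum is over all filtered probability spaces. An optimal control exists [11, Theorem 2.3], and the infimum is unchanged if only the Brownian filtration is used [3, Theorem 2.1]. Let $W^*$ be an optimal process started at $0$, and set

$$T_j\doteq\mathbb E\int_0^\infty e^{-\gamma t}1\{W^*(t)\in\mathcal C_j\}\,dt.$$

Proposition 4.5 will show that $T_j$ does not depend on the choice of $W^*$.

Regard $\mathbb R^{I_j}$ as a subspace of $\mathbb R^n$, and define

$$\mathcal Z_j\doteq\{\zeta\in\mathbb R^{I_j}_+\setminus\{0\}:\Lambda_u(\zeta)\ge0\text{ for all }u\in\mathbb U_0\},$$

$$\kappa_j\doteq\min\{\bar h^j\cdot y:\ y\in\mathbb R_+^{I_j},\ \zeta\cdot y\ge1\text{ for all }\zeta\in\mathcal Z_j\}.\tag{4}$$

The set $\mathcal Z_j$ is bounded away from $0$, since some efficient $u$ has $\zeta\cdot\alpha_u\ge c|\zeta|$. Hence (4) has a nonempty set $\mathcal Y_j$ of minimizers. From now on, $Q$ and $u$ are evaluated at time $r^2t$, and in the network $X\doteq\epsilon Q$ and $W\doteq MX$.

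THEOREM 2.2. *The expansion (3) holds with*

$$\mathfrak c=2\sum_j\kappa_jT_j.$$

*Moreover, under any sequence of policies whose costs satisfy (3), for every $j$ and $\varepsilon>0$,*

$$\Big\langle1\Big\{W\in\mathcal C_j,\ \operatorname{dist}\Big(\frac{Q_{I_j}}{2\log r},\mathcal Y_j\Big)>\varepsilon\Big\}\Big\rangle\to0.$$

EXAMPLE 2.3. In the crisscross network, server 1 serves classes 1 and 2, class 2 becomes class 3, and server 2 serves class 3. The local classes are 1 and 3. Let $\mu_i$ be the service rates, and suppose that

$$\bar h\doteq h_3-h_2+h_1\mu_1/\mu_2>0,\qquad h_2\ne h_3,\qquad h_1\mu_1\ne h_2\mu_2.$$

This covers Cases IIA–IID of [18], apart from their common borders. Where class 1 is nonbasic, $\mathcal Z_j$ is empty. Class 3 is nonbasic on $\{\mu_3w_2\le\mu_2w_1\}$, and there

$$\min_{\mathbb U_0}\Lambda_u(\zeta)=\mu_2(e^{-\zeta}-1)+\mu_3(e^\zeta-1).$$

So the optimal safety stock in buffer 3 is asymptotic to $2\log r/\log(\mu_2/\mu_3)$, and

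$$\mathfrak c=\frac{2\bar h}{\log(\mu_2/\mu_3)}\ \mathbb E\int_0^\infty e^{-\gamma t}1\{\mu_3W_2^*(t)\le\mu_2W_1^*(t)\}\,dt.$$

Let $\mathcal A$ be the unscaled generator of the $r$th network under the current allocation. For $F$ of polynomial growth, Dynkin's formula reads

$$\gamma\langle F\rangle=F(0)+r^2\langle\mathcal AF\rangle.\tag{5}$$

Let $\Xi_i$ be the total work brought by a class $i$ job. It is the sum, over the classes $j$ that the job visits, of $Ae_j$ times independent unit exponential variables. It has mean $Me_i$ and a finite exponential moment. Let $\Xi(q)$ be the sum of $q_i$ independent copies of $\Xi_i$ over all $i$, and put $S(x)\doteq\sum_ix_i\operatorname{Cov}\Xi_i$.

LEMMA 2.4. *Let $G$ be smooth with derivatives of polynomial growth, and let $\tilde G(q)\doteq\mathbb EG(\Xi(q))$. Then*

$$\mathcal A\tilde G(q)=\mathbb E\Big[\sum_i\lambda_i^r\big(G(\Xi(q)+\Xi_i)-G(\Xi(q))\big)-Au\cdot DG(\Xi(q))\Big].\tag{6}$$

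*Moreover, $\Gamma_u+S(\alpha_u)=\Gamma=\sum_i\lambda_i\mathbb E\,\Xi_i\Xi_i^\top$ for every $u\in\mathbb U$.*

PROOF. In law, a class $i$ completion removes from $\Xi(q)$ an independent summand $\mathcal EAe_i$, with $\mathcal E$ unit exponential. The identity $\mathbb E[\psi(\mathcal E)-\psi(0)]=\mathbb E\psi'(\mathcal E)$ then gives (6). For $G(w)=ww^\top$ we have $\tilde G(q)=Mq(Mq)^\top+S(q)$. With arrival rates $\lambda$, (6) becomes $\Gamma_u+S(\alpha_u)=\sum_i\lambda_i\mathbb E\,\Xi_i\Xi_i^\top$. Taking $u=u^*$ identifies the right side. □

**3. $C^{1,1}$ property of the value function.** Let $L_0\doteq\frac12\Gamma:D^2$ and $L\doteq L_0+\theta\cdot D$. Fix a smooth probability density $\rho$ that is a function of $z\cdot\Gamma^{-1}z$. We take it positive on an open ellipsoid inside the unit ball and zero elsewhere. Write $\rho_t\doteq t^{-d}\rho(\cdot/t)$ and $F_t\doteq F*\rho_t$. Allowing a jump at time zero extends $V$ to $\mathbb R^d$, with $V(w)=V(w^+)$.

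THEOREM 3.1. *$V$ is convex and nondecreasing, $V$ and $DV$ are Lipschitz, and $\partial_kV=0$ on $\{w_k=0\}$. For some $c_0>0$,*

$$2c_0\mathbf 1\cdot w-C\le V(w)\le\gamma^{-1}\ell(w)+C,\qquad w\in\mathbb S.\tag{7}$$

*The function $f\doteq\ell-\gamma V+LV$ vanishes a.e. on $\mathcal O\doteq\{DV>0\}$ and is positive a.e. on $\mathbb S\setminus\mathcal O$.*

PROOF. Convexity follows by averaging controls. If $Y$ is admissible for $w$, then $Y+|z|\mathbf 1$ is admissible for $w+z$. If $z\ge0$, then $Y+z$ is admissible for $w-z$. Thus $V$ is Lipschitz and nondecreasing. The control $\mathbf 1\sup_{t'\le t}|B(t')|$ gives the upper bound in (7). The inequality $\ell(W)\ge c\mathbf 1\cdot(w+B)$ gives the lower bound.

We use the dynamic programming principle (see [3]): for bounded Brownian stopping times $\tau$,

$$V(w)=\inf_Y\mathbb E\Big[\int_0^\tau e^{-\gamma t}\ell(W(t))\,dt+e^{-\gamma\tau}V(W(\tau))\Big].\tag{8}$$

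We have $V(W)\ge V(w+B)$ and $\ell(W)\ge\gamma V(w+B)-C$. Insert these in (8) with $\tau$ deterministic, mollify in $w$, apply Itô's formula and let $\tau\downarrow0$. This gives $LV_t\le C$ on $\mathbb R^d$ for every $t>0$. Since $D^2V_t\ge0$ and $DV_t$ is bounded, $|D^2V_t|\le C$. (A similar use of convexity appears in [13].) So $DV$ is Lipschitz, and $V(w)=V(w^+)$ gives the boundary condition.

Let $w\in\mathbb S^o$, and let $\tau$ be the minimum of a small $t_0$ and the exit time of $B$ from a small ball. Taking $Y=0$ up to $\tau$ in (8) gives an upper bound on $V(w)$. If $w\in\mathcal O$, any other control saves at most $Ct_0|Y(\tau)|$ in the integral. By convexity it adds at least $c|Y(\tau)|$ to the last term, so the upper bound is an equality. Both statements are locally uniform in $w$. Mollifying and shrinking $\tau$ shows that $f\ge0$ a.e. on $\mathbb S$ and $f=0$ a.e. on $\mathcal O$.

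Finally, on $\{\partial_kV=0\}$ the function $V$ equals $V^{(k)}(w)\doteq V(w-w_ke_k)$. Their derivatives agree a.e. on this set, so there $f=\ell+(L-\gamma)V^{(k)}$. The last term does not depend on $w_k$. By Condition 2.1(c), $\ell$ takes each value at most twice on a line parallel to $e_k$. By Fubini's theorem, $\{f=0,\ \partial_kV=0\}$ is null. □

Fix $C_0>\|LV\|_\infty$. On $\mathbb S$, put

$$f^\circ\doteq\min(\ell-\gamma V,C_0)+LV,\qquad\varphi\doteq L_0V-f^\circ,$$

and set $f^\circ=0$ off $\mathbb S$. Then $f^\circ$ is bounded, $0\le f^\circ\le f$, and on $\mathbb S$ it has the same zeros as $f$. The function $\varphi$ is bounded and Lipschitz, and we extend it to $\mathbb R^d$ with these properties.

**4. Nearly Brownian occupation measures.** Fix $\eta\in(0,1)$ and put $s\doteq\eta\delta$. Let $K_0\ge1$ be the universal constant chosen in Lemma 6.2. For smooth $G$, define

$$G^\sharp(w)\doteq\sup_{|w'-w|\le K_0\delta}\big(|D^3G|+\delta|D^4G|\big)(w'),\qquad\|G\|\doteq\sup\big(|DG|+|D^2G|+\delta G^\sharp\big).$$

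Let $\mathsf m,\nu_1,\dots,\nu_d$ be measures on $\mathbb S$ depending on $r$, and write $|\nu|\doteq\sum_k\nu_k$. We call $(\mathsf m,\nu)$ *nearly Brownian* if $\mathsf m(\mathbb S)=1/\gamma$, if $\int|w|\,d\mathsf m+|\nu|(\mathbb S)\le C_*$ for a constant $C_*$, and if for all $G$ with $\|G\|<\infty$,

$$\Big|\int(\gamma-L)G\,d\mathsf m-G(0)-\int DG\cdot d\nu\Big|\le C\epsilon\Big(\int G^\sharp d\mathsf m+\|G\|\Big).\tag{9}$$

Let $U(w)\doteq V_s(w+s\mathbf 1)$, and define the nonnegative quantities

$$\Phi\doteq\int f_s(w+s\mathbf 1)\,d\mathsf m,\qquad\Psi\doteq\int DU\cdot d\nu.$$

The main result of this section is the following.

THEOREM 4.1. *If $(\mathsf m,\nu)$ is nearly Brownian, then $\epsilon\int U^\sharp d\mathsf m=o(\delta+\Phi+\Psi)$. Consequently, with $C_1$ universal,*

$$\Big|\int\ell\,d\mathsf m-V(0)-\Phi-\Psi\Big|\le C_1s+o(\delta+\Phi+\Psi).\tag{10}$$

The second assertion follows from the first by taking $G=U$ in (9). To prove the first, translate $\mathsf m$ and $\nu$ by $s\mathbf 1$. Then $U$ becomes $V_s$, and $G(0)$ becomes $G(s\mathbf 1)$.

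Let $\mathbb T\doteq\{2^is:i\ge0\}$, and let $t_1$ be its least element above $K_0\delta$. By Newton's theorem for radial potentials,

$$\rho_{2t}-\rho_t=L_0g_t,\qquad g_t\doteq t^{2-d}g(\cdot/t),$$

where $g$ is smooth and supported in the ball of radius 2. Hence there is a power of two, $a$, such that for $F\ge0$ and $t\in\mathbb T$, with $\bar t\doteq t\vee t_1$,

$$|D(g_t*F)|\le CtF_{at},\qquad(g_t*F)^\sharp\le C\bar t^{-1}F_{a\bar t}.\tag{11}$$

For bounded $F$ and $t\in\mathbb T$ with $t\le1$, put

$$G^{F,t}\doteq\sum_{t'\in\mathbb T,\ t'<t}g_{t'}*F.$$

Then $L_0G^{F,t}=F_t-F_s$. If $|F|\le C$, then $|G^{F,t}|\le Ct^2$, $|DG^{F,t}|\le Ct$, $(G^{F,t})^\sharp\le C/\delta$ and $\|G^{F,t}\|\le Cb$.

LEMMA 4.2.

(a) *$\mathsf m(|v\cdot w-x|\le t)\le Ct$ for unit vectors $v$, $x\in\mathbb R$ and $t\ge\delta$.*

(b) *$\int(\delta+w_i+w_k)^{-1}d\mathsf m\le C$ for $i\ne k$.*

(c) *If $0\le F\le1$, $t\in\mathbb T$ and $t\le1$, then $|\int(F_t-F_s)\,d\mathsf m|\le Ct+o(1)$, uniformly in $F$ and $t$. This $C$ depends only on $C_*$ and universal constants.*

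PROOF. For (a), take $G=(t^2+(v\cdot w-x)^2)^{1/2}$. For (b), take $G=(\delta^2+w_i^2+w_k^2)^{1/2}$. In both cases $|DG|\le1$, $G^\sharp\le C\delta^{-1}L_0G$ and $\|G\|\le C/\delta$. Since $\epsilon/\delta\to0$, (9) gives $\int L_0G\,d\mathsf m\le C$, which is the claim. For (c), take $G=G^{F,t}$. □

The next lemma controls $f^\circ$ at scales below the distance to $\partial\mathbb S$. Put

$$f^t\doteq f^\circ1\{\underline w\ge3t\},\qquad\Omega_t\doteq\int(f^t)_t\,d\mathsf m,\qquad\Omega\doteq\sum_{t\in\mathbb T,\ t_1\le t\le1}\Omega_t/t.$$

LEMMA 4.3. $\Omega\le C+C(\Phi+\Psi)/\delta$.

PROOF. Let $t_1\le t\le t_0\le1/a$ and $G=G^{f^t,t}$. By Lemma 4.2(a), $\int(f^\circ)_{t'}d\mathsf m\le\Omega_{t'}+Ct'$ for $t'\ge t_1$. So (11) yields

$$\int G^\sharp d\mathsf m\le C(\Omega+b),\qquad\int|DG|\,d\mathsf m\le C\delta+Ct^2(\Omega+1).$$

The function $G$ vanishes on $\{\underline w\le2t\}$. On $\{\underline w\ge4t\}$ the cutoff is not seen, and $f^\circ=L_0V-\varphi$ gives $G=V_t-V_s-G^{\varphi,t}$. Since $DV_t\ge0$ and $\varphi$ is Lipschitz, $DG\ge-DV_s-Ct^2\mathbf 1$ there. Also $\int(f^t)_s\,d\mathsf m\le\Phi$. Thus (9) gives

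$$\Omega_t\le\Phi+\Psi+Ct\,|\nu|(2t\le\underline w\le4t)+Ct^2(\Omega+1)+C\epsilon\Omega+C\delta.$$

Divide by $t$ and sum. The layers have bounded overlap, and the scales above $t_0$ contribute at most $C/t_0$. Therefore

$$\Omega\le C/t_0+C(\Phi+\Psi)/\delta+C(t_0+1/b)\,\Omega.$$

Now choose $t_0$ small. □

Larger scales are handled by the boundary condition. Let $T(w)$ be the largest element of $\mathbb T$ with $8aT(w)\le\underline w\wedge1$. Let $w_{(2)}$ be the second smallest coordinate of $w$, taken infinite if $d=1$. Put

$$E_N(w)\doteq\{y:|y-w|\le N\underline w,\ \underline y\ge\underline w/N\}.$$

LEMMA 4.4. *For every $\varepsilon>0$ there is a power of two $N$ with the following property. If $T(w)\ge t_1$, $\underline w\le1/N$, $w_{(2)}\ge2N\underline w$ and $\underline w^{-d}\int_{E_N(w)}f^\circ\le1/N$, then $V_{T(w)}^\sharp(w)\le\varepsilon/\underline w$.*

PROOF. Suppose this fails along a sequence with $N\to\infty$. We may assume $\underline w=w_k$ for a fixed $k$. Let $w'\doteq w-w_ke_k$, and consider the functions

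$$z\mapsto\underline w^{-2}\big[V(w'+\underline wz)-V(w')-\underline w\,DV(w')\cdot z\big].$$

Their Hessians are bounded, so a subsequence converges in $C^1_{\rm loc}$ to some $V^\infty$. The limit has $\partial_kV^\infty=0$ on $\{z_k=0\}$. Also $L_0V^\infty$ is constant on $\{z_k>0\}$, since $\varphi$ is Lipschitz and the rescaled $f^\circ$ tends to zero locally in $L^1$.

Thus $\partial_kV^\infty$ is Lipschitz and $L_0$-harmonic in the half-space, and vanishes on its boundary. By reflection and Liouville's theorem it equals $\sigma z_k$ for a constant $\sigma$. Then $V^\infty-\sigma z_k^2/2$ does not depend on $z_k$, and its second derivatives are bounded and harmonic. So $V^\infty$ is a quadratic polynomial in the half-space. Hence $\underline w\,V^\sharp_{T(w)}(w)\to0$, a contradiction. □

PROOF OF THEOREM 4.1. Fix $\varepsilon$, the corresponding $N$, and a large $N_1$ depending on $N$ and $\eta$. Since $V_s^\sharp\le C/\delta$, the set $\{\underline w\le N_1\delta\}$ contributes at most $CN_1$ to $\int V_s^\sharp d\mathsf m$. Near any other point $w$,

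$$V_s=V_{T(w)}-\sum_{t\in\mathbb T,\ t<T(w)}g_t*(f^\circ+\varphi).$$

By (11), the terms involving $f^\circ$ contribute at most $C\Omega$.

*The terms involving $\varphi$.* Let $\beta_t(w)$ be $t^{-1}$ times the error of the best affine approximation of $\varphi$ on the ball $B_{3t}(w)$. Then $(g_t*\varphi)^\sharp\le C\beta_{\bar t}$. By Rademacher's theorem, $\beta_t\to0$ boundedly a.e. Moreover $\beta_t\le2\beta_{2t}*\rho_s$. Lemma 4.2(c) and the tightness of $\mathsf m$ therefore show that $\int\beta_t\,d\mathsf m\to0$ as $t\to0$ and $r\to\infty$. There are $O(b)$ scales, so these terms contribute $o(b)$.

*The term $V_{T(w)}$.* We always have $V^\sharp_{T(w)}\le C/T(w)$. So Lemma 4.4 gives

$$V^\sharp_{T(w)}(w)\le\frac{\varepsilon}{\underline w}+CN+\frac{CN}{w_{(2)}}+CN\,1\{\underline w\le1/N\}\,\underline w^{-d-1}\int_{E_N(w)}f^\circ.$$

By Lemma 4.2(a) and (b), the first three terms contribute at most $C\varepsilon b+C_N$.

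For the last term, fix $t\in\mathbb T$ and put $t'\doteq t/(16N)$ and $\mathsf S\doteq\{t/2N\le\underline w\le5Nt\}$. Define

$$H^0\doteq1_{\mathsf S}f^\circ,\qquad H^{i+1}\doteq1_{\mathsf S}(H^i)_{t'/2}.$$

Then $\int H^0_{t'}d\mathsf m\le\Omega_{t'}$ and $H^{i+1}_{t'}\le CH^i_{2t'}$. Applying (9) to $g_{t'}*H^i$ and using Lemma 4.2(a),

$$\int H^i_{2t'}d\mathsf m\le\int H^i_{t'}d\mathsf m+C_N\mathsf e_t,\qquad\mathsf e_t\doteq t\,|\nu|(t/4N\le\underline w\le6Nt)+t^2+\epsilon.$$

If $t\le\underline w<2t$, then $E_N(w)$ is convex and its $t'$-neighborhood lies in $\mathsf S$. So after a number of steps depending only on $N$, we have $H^i_{t'}(w)\ge c_Nt^{-d}\int_{E_N(w)}f^\circ$. The layer $\{t\le\underline w<2t\}$ thus contributes at most $C_N(\Omega_{t'}+\mathsf e_t)/t$. The sum over $t$ is at most $C_N(\Omega+1)$.

Altogether,

$$\int V_s^\sharp d\mathsf m\le C\varepsilon b+o(b)+C_N(\Omega+1),$$

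with $C$ independent of $\varepsilon$. Multiply by $\epsilon$, apply Lemma 4.3, and recall that $\varepsilon$ is arbitrary. □

Let $\mathcal G\doteq\mathcal O\cap\bigcup_j\mathcal C_j^o$.

PROPOSITION 4.5. *Suppose also that $\Phi+\Psi\to0$. Then $\mathsf m(\mathcal C_j)\to T_j$ for each $j$. For every $\varepsilon>0$ there is a compact $D\subset\mathcal G$, depending on $(\mathsf m,\nu)$ only through $C_*$, such that $\limsup\mathsf m(\mathbb S\setminus D)\le\varepsilon$.*

PROOF. Let $\mathsf m^\infty$ be a weak limit. By Lemma 4.2(c), $\mathsf m^\infty(E)\le C(t+t^{-d}|E|)$ for Borel sets $E$ and $t\le1$. The same lemma gives $\int(f^\circ)_t\,d\mathsf m^\infty\le Ct$ for arbitrarily small $t$. Hence $\mathsf m^\infty$ is absolutely continuous and $\int f^\circ d\mathsf m^\infty=0$. By Theorem 3.1 it is carried by $\mathcal G$. These bounds and the first moment bound give the second assertion.

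Let $\ell^t$ be obtained from $\ell=\max_ip_i\cdot w$ by adding $t$ to the $j$th linear form. Let $v(t)$ be the value of (2) at $0$ for the cost $\ell^t$. Since $\ell^t(w)$ is jointly convex in $(t,w)$, $v$ is convex.

As in Theorem 3.1, the value function for $\ell^t$ is Lipschitz and nondecreasing, and $\gamma-L$ applied to it is at most $\ell^t$. Using shifted mollifications of it in (9) gives $v(t)\le\int\ell^td\mathsf m+o(1)$. By (10), $\int\ell\,d\mathsf m\to v(0)$. Therefore, for $t$ of either sign,

$$v(t)\le v(0)+t\,\mathsf m^\infty(\mathcal C_j)+o(t).$$

By the occupation times formula, $W^*$ spends no time on hyperplanes, so also $v(t)\le v(0)+tT_j+o(t)$. Every subgradient of $v$ at $0$ thus equals both $\mathsf m^\infty(\mathcal C_j)$ and $T_j$. □

**5. A policy with optimal safety stocks.** This section is devoted to the following theorem.

THEOREM 5.1. $\limsup\delta^{-1}(J^r-V(0))\le\mathfrak c$.

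Fix $\eta$, choose $y^j\in\mathcal Y_j$, and put $\hat y^j\doteq(1+\eta)y^j+\eta\mathbf 1$. The construction uses small universal constants $\beta_1\ll\beta$ and large constants $K_1\ll K$ depending on $\eta$. It also uses compact sets $D_0,D\subset\mathcal G$ with $D_0\subset D^o$, which are chosen last.

*The target.* For $w\in\mathbb R^d$, let

$$x^0(w)\doteq\phi\big((w-K\delta\mathbf 1)^+\big)+\sum_{k\le d}\frac{w_k\wedge K\delta}{A_{kk}}\,e_k.$$

This is the cheapest configuration, modified by a generous stock in each local class. Put $x^*\doteq x^0*\rho_\delta+\delta x^1$. Here $x^1$ is smooth, independent of $r$ and compactly supported in $\mathcal G$, with $Mx^1=0$ and $|x^1|\le CK$. We choose it so that, on $\mathcal C_j$, the nonbasic part of $x^*/\delta$:

- equals $(2+4\eta)\hat y^j$ on $D_0$, and is at least this on $D$;
- is at least $K\mathbf 1$ near $\partial D$;
- is at least the nonbasic part of $(x^0*\rho_\delta)/\delta$ off $D$.

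On $\mathbb S$ we have $x^*\ge0$, $Mx^*(w)=w$ and $x^*(0)=0$. The Lipschitz constant of $x^*$ is universal. For $k\le d$,

$$A_{kk}x^*_k\ge w_k\wedge(K-1)\delta\ \text{ off }D,\qquad\partial_kx^*=e_k/A_{kk}\ \text{ if }w_k\le(K-1)\delta.\tag{12}$$

Let $q^*\doteq rx^*(W)$, and define the tracking error $z\doteq R^{-1}(Q-q^*)$. Since $Az=0$, it is determined by its coordinates $i>d$.

*The allocation.* Choose a universal $K_2$ such that $DV(w)>K_2s\mathbf 1$ implies $B_s(w+s\mathbf 1)\subset\mathcal O$. On $\{W\in D\cap\mathcal C_j\}$, define the *level*

$$l\doteq-\sqrt b\,\log\sum_{i\in I_j}\exp\big(-Q_i/(\hat y^j_i\sqrt b)\big).$$

It is concave in $Q$, and its Hessian is $O(b^{-1/2})$. It lies below $\min_iQ_i/\hat y^j_i$ by at most $O(\sqrt b)$. Its gradient $\zeta$ satisfies $\zeta\ge0$ and $\zeta\cdot\hat y^j=1$.

(R1) If $W\notin D$, let $u_i=(1+\beta)u_i^*1\{z_i>0,\ Q_i>0\}$ for $i>d$. Class $k\le d$, if nonempty, receives the remaining capacity of resource $k$, less $\beta_1$ when $\partial_kV(W)\le K_2s$.

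(R2) If $W\in D$ and $l\ge(2+2\eta)b$, let $u=u^*+\beta z/|z|$, or $u^*$ if $z=0$.

(R3) If $W\in D$ and $\eta b\le l<(2+2\eta)b$, let $u$ minimize $\Lambda_u(\zeta)$ over $\mathbb U_0$.

(R4) If $W\in D$ and $l<\eta b$, let $u$ minimize $\Lambda_u(100\zeta/\eta)$ over $\mathbb U$.

Both minima are negative. In (R3) this holds because $\zeta\cdot y^j<1$, so that $\zeta\notin\mathcal Z_j$. In (R4), take $u=0$ if some class in the support of $\zeta$ has external arrivals. Otherwise serve only a class that feeds this support from outside it. By compactness the minima are at most $-c$. Since $\Lambda_u$ is convex and $\Lambda_u(0)=0$, in both (R3) and (R4) we get

$$\Lambda_u(\zeta)\le-c,\qquad\zeta\cdot\alpha_u\ge c.\tag{13}$$

Let $\upsilon\doteq R^{-1}\mathbf 1$. Let $\psi$ be convex, with $\psi'=-1$ below $(2+2\eta)b$, $\psi=0$ above $(2+3\eta)b$, and $\psi''\le C/b$. For a large $\Theta$, define

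$$\mathcal N\doteq\sqrt b\,\log\sum_{i>d}2\cosh\frac{z_i}{\upsilon_i\sqrt b},\qquad\mathcal V\doteq\mathcal N+\Theta\,\psi(l)\,1\{W\in D\}.$$

Let $\tau$ be the first time that $\mathcal V\ge K_1b$, or that $W\in D$ and $l\le\eta b/2$. The rules are followed until $\tau$, and $u=0$ afterward.

Before $\tau$ the rules are feasible, because all buffers are nonempty while $W\in D$. Since $K\gg K_1$, we also have $l\ge(2+3\eta)b$ near $\partial D$. So the indicator in $\mathcal V$ causes no jump.

LEMMA 5.2. *There are $\Theta,\vartheta,K_1$, independent of $K$ and $D$, such that $F\doteq\exp(\vartheta(\mathcal V-b^{3/4}))$ satisfies $\mathcal AF\le-cF+C$ before $\tau$. Furthermore,*

$$\mathbb Ee^{-\gamma\tau}\le r^{-40},\qquad\langle1_{\rm(R4)}\rangle\le Cr^{-2-\eta}.$$

PROOF. We first show that $\mathcal A\mathcal V\le-c$ when $\mathcal V\ge b^{3/4}$. In that case $\mathcal N\ge b^{3/4}$ too, since $\psi(l)>0$ forces $|z|\ge c\eta b$. All second-order terms below are $o(1)$.

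Consider (R1). If $Q_k=0$ for some $k\le d$, then (12) and $K\gg K_1$ give

$$W_k\le C\epsilon|z|\le(K-2)\delta.\tag{20}$$

By the second part of (12), the resulting idleness does not move the coordinates $i>d$ of $R^{-1}q^*$. Hence $\mathcal Az_i=u_i^*-u_i+O(\beta_1)$ for $i>d$.

Let $z_{\max}\doteq\max_{i>d}|z_i|/\upsilon_i$. If $i>d$ and $Q_i=0$, then $(Rz)_i\le0$, and so

$$z_i\le\sum_{j>d}P_{ji}z_j\le(\upsilon_i-1)z_{\max}.$$

Thus every coordinate that nearly attains $z_{\max}$ drifts toward zero at rate at least $c\beta$. The gradient of $\mathcal N$ puts weight $o(1)$ on the other coordinates, so $\mathcal A\mathcal N\le-c$.

In (R2), $\mathcal Az=-\beta z/|z|+o(1)$, so convexity gives $\mathcal A\mathcal N\le-c$. The drift of $Q$ points toward $q^*$, whose level exceeds $(2+3\eta)b$. Concavity of $l$ then gives $\mathcal A\psi(l)\le o(1)$.

In (R3) and (R4), (13) gives $\mathcal A\mathcal V\le C-c\Theta$, which is negative for large $\Theta$.

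The jumps of $\mathcal V$ are bounded, so the inequality for $F$ follows for small $\vartheta$.

Next, let $F_1\doteq e^{-l}\vee r^{-2-2\eta}$ and $F_2\doteq e^{-100l/\eta}\vee r^{-100}$ on $\{W\in D\}$. Elsewhere set them equal to their lower bounds. By (13) and the choice in (R4),

$$\mathcal AF_1\le-cF_1+Cr^{-2-2\eta},\qquad\mathcal AF_2\le Cr^{-100}.$$

Apply (5), stopped at $\tau$. The function $F_1$ gives the bound on (R4). The functions $F$ and $F_2$ give the bound on $\tau$, once $K_1$ is large. □

Since $\langle(1+|Q|)^4\rangle\le Cr^8$, the Cauchy–Schwarz inequality shows that any quantity bounded by $r^{10}(1+|Q|)^2$ contributes $o(\epsilon^2)$ after $\tau$. We omit such contributions below. Define

$$\mathsf m\doteq\langle1\{W\in\cdot\}\rangle,\qquad\nu_k\doteq r\langle\iota_k1\{W\in\cdot\}\rangle.$$

LEMMA 5.3. *$(\mathsf m,\nu)$ is nearly Brownian with $C_*$ universal. Moreover $\Phi+\Psi\le C_2s+o(\delta)$, with $C_2$ universal.*

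PROOF. By (7), $\mathcal P\doteq U(W)-c_0\mathbf 1\cdot W+C\ge1+c_0|W|$. Outside (R4), resource $k$ idles only where $\partial_kU=O(\delta)$, by (R1) and (20). Hence

$$r^2\mathcal A\mathcal P\le C-cr|\iota|+Cr1_{\rm(R4)}.$$

Applying (5) to $\mathcal P^2$ gives, with a universal constant,

$$\langle|W|^2\rangle+r\langle(1+|W|)|\iota|\rangle\le C.\tag{14}$$

Under (R1), $\Gamma_u\ge(c-C|\iota|)I$, because of the local classes. Apply (5) to the convex function $(\delta^2+(v\cdot W-x)^2)^{1/2}$. This shows that the time spent off $D$ within $O(\delta)$ of a hyperplane is $O(\delta)$. Now $|D^2x^*|\le C\delta$ except on a set $\mathbb L$, which lies off $D$ and within $O(\delta)$ of finitely many hyperplanes. On $\mathbb L$ we have $|D^2x^*|\le C/\delta$. Therefore

$$\mathcal A(Q-q^*)=\alpha_u+O\big(|\iota|+\epsilon+b^{-1}1_{\mathbb L}\big),$$

and the discounted mean of the error is $O(\epsilon)$.

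Given $G$, consider

$$\hat G\doteq G(W)+\tfrac12\epsilon^2S(Q-q^*):D^2G(W).$$

Before $\tau$, $|Q-q^*|\le Cb$. Taylor's formula and the product rule give

$$r^2\mathcal A\hat G=(r\iota+\theta)\cdot DG+\tfrac12\big(\Gamma_u+S(\alpha_u)\big):D^2G+O\big(\epsilon G^\sharp+(|\iota|+\epsilon+b^{-1}1_{\mathbb L})\|G\|\big).$$

By Lemma 2.4 the second term is $L_0G$. So (5) implies (9).

The integrand of $\Phi$ is at most $C(1+|W|)$. It vanishes unless (R1) calls for idling, in which case $|\iota|\ge\beta_1$. So $\Phi\le C\epsilon$ by (14).

In $\Psi$, idleness of resource $k$ where $\partial_kV\le K_2s$ or $W_k\le s$ contributes at most a universal multiple of $s$. Idleness in (R4) contributes $o(\epsilon)$. By (20), all other idleness has $s<W_k\le K\delta$ and $|z|\ge c\eta b$. Thus $F\ge r^{c}$ at such times.

The factor $e^{-W_k/\delta}$ changes by a ratio $1+O(1/b)$ at each jump. So Lemma 5.2 gives $\mathcal A(Fe^{-W_k/\delta})\le(-cF+C)e^{-W_k/\delta}$. By (5) and Lemma 4.2(a), $\langle Fe^{-W_k/\delta}1_{t<\tau}\rangle\le C\delta$. The remaining idleness therefore contributes at most $Cr\delta\cdot r^{-c}\delta=o(\delta)$. □

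PROOF OF THEOREM 5.1. By Theorem 4.1 and Lemma 5.3, $\langle\ell(W)\rangle\le V(0)+C\eta\delta+o(\delta)$, with $C$ universal. By Lemma 5.2, $\langle|Q-q^*|\rangle=o(b)$. The excess $h\cdot x^*-\ell$ equals $(2+4\eta)\delta\,\bar h^j\cdot\hat y^j$ on $D_0\cap\mathcal C_j$, and is at most $CK\delta$ everywhere. Proposition 4.5 now gives

$$\limsup\delta^{-1}\big(\langle h\cdot X\rangle-V(0)\big)\le\mathfrak c+C\eta+CK\limsup\mathsf m(\mathbb S\setminus D_0).$$

Since $C_*$ is universal and $K$ does not depend on $D_0$, that proposition lets us choose $D_0$ so that the last term is at most $\eta$. Finally, let $\eta\to0$. □

**6. The lower bound.** Consider any sequence of policies with $\langle h\cdot X\rangle\le V(0)+C\delta$.

THEOREM 6.1. *For these policies,*

$$\langle\ell(W)\rangle\ge V(0)-o(\delta).\tag{15}$$

*Moreover, for every $j$, $\zeta\in\mathcal Z_j$ and $\vartheta<2$,*

$$\langle1\{W\in\mathcal C_j,\ \zeta\cdot Q\le\vartheta b\}\rangle\to0.\tag{16}$$

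An arbitrary policy need not stay near a target, so the corrector of Lemma 5.3 is unavailable. We use the actual work instead. Given the history of the network, let $\tilde W$ have the law of $\epsilon\,\Xi(Q)$. Now define

$$\mathsf m\doteq\langle1\{\tilde W\in\cdot\}\rangle,\qquad\nu_k\doteq r\langle\iota_k1\{\tilde W\in\cdot\}\rangle.$$

The difference $\Delta\doteq\tilde W-W$ is conditionally centered. Its conditional third absolute moment is at most $C\varsigma(W)^3$, where $\varsigma(w)\doteq(\epsilon(1+|w|))^{1/2}$.

LEMMA 6.2. *$(\mathsf m,\nu)$ is nearly Brownian, and $\int\ell\,d\mathsf m\le\langle\ell(W)\rangle+C\epsilon$.*

PROOF. The cost bound controls $\int|w|\,d\mathsf m$. Applying (5) to $\mathbf 1\cdot W$ then controls $|\nu|(\mathbb S)$. Choose $K_0$ so that $\mathbb E[|\Xi_i|^3;|\Xi_i|>K_0b]\le\epsilon$ for all $i$. Apply (6) to $G(\epsilon\,\cdot)$ and expand to third order. Since $\sum_i\lambda_i^r\mathbb E\Xi_i=\mathbf 1+\epsilon\theta$, (5) yields (9).

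The crude bound $\int\ell\,d\mathsf m\le\langle\ell(W)\rangle+C\sqrt\epsilon$ and Theorem 4.1 give $\Phi+\Psi\le C\sqrt\epsilon$. For $N\ge1$ and a small $\sigma>0$, apply (9) to

$$G=\log\big(1+\exp\{\sigma(U-c_0\mathbf 1\cdot w-c_0N/2+C)\}\big).$$

This function satisfies $(\gamma-L)G\ge\gamma G/2$ and $G^\sharp\le C(1+U^\sharp)$. By (7), on $\{|w|\ge N\}$ it is at least $c|w|$, and its derivative with respect to the exponent is at least $1/2$. We obtain

$$\int_{|w|\ge N}\big(|w|\,d\mathsf m+d|\nu|\big)\le C(e^{-cN}+\sqrt\epsilon).\tag{17}$$

Repeat the proof of Lemma 4.2(a), multiplying the test function by a smooth cutoff that vanishes on $\{|w|\le N/2\}$. With (17), this gives

$$\mathsf m(|v\cdot w|\le t,\ |w|\ge N)\le Ct\,(e^{-cN}+\sqrt\epsilon),\qquad t\ge\sqrt\epsilon.\tag{18}$$

The function $\ell$ is linear between finitely many hyperplanes $\{v\cdot w=0\}$. Since $\Delta$ is centered,

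$$\mathbb E[\ell(\tilde W)\mid Q]-\ell(W)\le C\sum_v\mathbb E\big[|\Delta|\,1\{|\Delta|\ge|v\cdot W|\}\mid Q\big]\le C\sum_v\mathsf g_v(W),$$

where $\mathsf g_v(w)\doteq\varsigma(w)(1+|v\cdot w|/\varsigma(w))^{-2}$. With conditional probability at least $1/2$ we have $|\Delta|\le C\varsigma(W)$. Hence $\langle\mathsf g_v(W)\rangle\le C\int\mathsf g_v\,d\mathsf m$.

By (18), the shell $\{N\le|w|<2N\}$ contributes at most $C\epsilon N(e^{-cN}+\sqrt\epsilon)$ to this integral. The sum over dyadic $N\le\epsilon^{-1/2}$ is $O(\epsilon)$. The unit ball contributes $O(\epsilon)$ by Lemma 4.2(a), and the remaining region does so by (17). □

PROOF OF THEOREM 6.1. Lemma 6.2 and (10) give

$$\langle\ell(W)\rangle\ge V(0)+\tfrac12(\Phi+\Psi)-C_1\eta\delta-o(\delta).$$

As $\eta$ is arbitrary, (15) follows. For fixed $\eta$ we also get $\Phi+\Psi\le C\delta$ and $\langle h\cdot X-\ell(W)\rangle\le C\delta$. Proposition 4.5 therefore applies, and its conclusions hold for the occupation measure of $W$ too, since $\langle|\Delta|\rangle\to0$.

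So it suffices to prove (16) with $1\{W\in\mathcal C_j\}$ replaced by $\chi^2(W)$. Here $\chi$ is a smooth cutoff supported in the interior of a compact set $D\subset\mathcal G\cap\mathcal C_j$. Since $DU\ge c\mathbf 1$ near $D$, the bound on $\Psi$ gives

$$\langle|\iota|1_D(W)\rangle\le C\epsilon\delta.$$

Let $\sigma_u\doteq\sum_\xi\pi_u(\xi)(\zeta\cdot\xi)^2$. It is comparable to the rate at which $\zeta\cdot Q$ jumps. Choose $a>1$ and $\vartheta'>\vartheta$ with $a\vartheta'<2$.

For efficient $u$, strict convexity of the exponential gives $\Lambda_u(a\zeta)\ge a\Lambda_u(\zeta)+c\sigma_u\ge c\sigma_u$. Every $u\in\mathbb U$ is within $C|\iota|$ of $\mathbb U_0$, as one can fill unused capacity with local classes. Thus

$$\mathcal Ae^{-a\zeta\cdot Q}\ge(c\sigma_u-C|\iota|)e^{-a\zeta\cdot Q}.$$

Also $\mathcal A\chi^2(W)=O(\epsilon|\iota|1_D+\epsilon^2)$. In the product rule for $\chi^2(W)e^{-a\zeta\cdot Q}$, the cross term is at most $C(\epsilon\chi+\epsilon^2)\sigma_ue^{-a\zeta\cdot Q}$. It is absorbed up to $C\epsilon^2$. Hence (5) gives $\langle\chi^2\sigma_ue^{-a\zeta\cdot Q}\rangle\le C\epsilon\delta$, and so

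$$\langle\chi^2\sigma_u1\{\zeta\cdot Q\le\vartheta'b\}\rangle\le r^{-c}.\tag{19}$$

It remains to remove the factor $\sigma_u$, which vanishes for allocations that freeze $\zeta\cdot Q$. We have $\sigma_{u^*}>0$, since $u^*$ serves every class and every job eventually leaves. An efficient $u$ is an affine function of the coordinates of $\alpha_u$ in $I_j$. So there is $v\in\mathbb R^{I_j}$ with

$$v\cdot\alpha_u=\sigma_u-\sigma_{u^*}+O(|\iota|),\qquad u\in\mathbb U.$$

Let

$$F\doteq\chi^2(W)\,1\{\zeta\cdot Q\le\vartheta b\}\,b^2\arctan(v\cdot Q/b^2).$$

Then

$$\mathcal AF\le-\frac{\sigma_{u^*}\chi^21\{\zeta\cdot Q\le\vartheta b\}}{1+(v\cdot Q/b^2)^2}+Cb^2\chi^2\sigma_u1\{\zeta\cdot Q\le\vartheta'b\}+C\big(|\iota|+b^{-2}\big).$$

By (5) and (19), the discounted mean of the fraction tends to zero. Finally, $\langle\chi^2\,\bar h^j\cdot Q\rangle\le Cb$, so $\langle\chi^21\{|v\cdot Q|>b^2\}\rangle\to0$. This proves (16). □

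PROOF OF THEOREM 2.2. By Theorem 5.1, it suffices to consider policies as in this section. On $\{W\in\mathcal C_j\}$,

$$h\cdot X-\ell(W)=2\delta\,\bar h^j\cdot\frac{Q_{I_j}}{2b}.$$

The discounted occupation measures of $Q_{I_j}/(2b)$ on this event are therefore tight. By Proposition 4.5, every limit has mass $T_j$. Applying (16) to a countable dense subset of $\mathcal Z_j$ shows that every limit is carried by the feasible set of (4). Fatou's lemma and (15) give

$$\liminf\delta^{-1}\big(\langle h\cdot X\rangle-V(0)\big)\ge2\sum_j\kappa_jT_j.$$

Together with Theorem 5.1, this proves (3). If the policies attain (3), equality holds, and every limit must be carried by $\mathcal Y_j$. This is the second assertion. □

REMARK 6.3. Exponential service times enter through Lemma 2.4 and the form of $\Lambda_u$. Local traffic gives the boundary condition used in Lemma 4.4, and lets (R1) protect the other resources when one workload is small. Without local traffic we expect an additional boundary term in $\mathfrak c$. We have not treated that case, nongeneric costs, or nonempty initial states.
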